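\documentclass[12pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\onev}{\mathbf{1}}
\newcommand{\Est}{E_{\rm st}}
\DeclareMathOperator{\conv}{conv}

\title[Smooth Gorenstein polytopes of large index]{On the classification of smooth Gorenstein polytopes of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice polytope is Gorenstein of index $r$ if dilation by $r$ makes it reflexive. Lorenz and Nill determined the smooth Gorenstein polytopes of dimension $d$ and index $r>(d+3)/3$. Their proof rests on Casagrande's bound for the number of vertices of a simplicial reflexive polytope and on Kleinschmidt's classification of toric manifolds of Picard number two. In this note we prove their theorem directly from the definitions. We take a vertex that minimizes the sum of the lattice distances to all facets, and observe that this sum is at most two. The inequalities of the polytope can then be read off in coordinates at this vertex.
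\end{abstract}

\maketitle

\section{Introduction from the viewpoint of lattice polytopes}

\subsection{The setting}

We begin with the definitions, in the form in which they will be used; see \cite{BN08} for background. A {\em lattice polytope} $P\subset\R^d$ is a polytope with vertices in $\Z^d$. We assume $\dim P=d\ge1$. A polytope given in a larger space is considered in its affine hull, with the induced lattice. We write $P\cong P'$ if an affine isomorphism of the lattices carries $P$ to $P'$.

The {\em lattice distance} from a facet $F$ of $P$ is the affine function $\ell_F$ that vanishes on $F$, is nonnegative on $P$, and has a primitive integral linear part. We call $P$ {\em reflexive} if there is a lattice point at which all $\ell_F$ take the value $1$. With this point as the origin, this says that the dual polytope $P^*$ is a lattice polytope. If $rP$ is reflexive for a positive integer $r$, then $P$ is {\em Gorenstein of index $r$}. There is at most one such $r$, since no smaller integer dilate has an interior lattice point. Finally, $P$ is {\em smooth} if the primitive edge directions at each vertex form a basis of the lattice.

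\subsection{The classification for large index}

Lorenz and Nill \cite{LN} proved that a smooth Gorenstein polytope of index $r>\frac{d+3}{3}$ is a unimodular simplex, twice a unimodular simplex, or a Cayley polytope of dilated simplices encoded by a partition of $d+2-2r$. The full statement is Theorem~\ref{main} below.

Their argument first applies a theorem of Casagrande \cite{Cas} to see that there are at most $d+2$ facets. In the case of $d+2$ facets it takes the normal fan from Kleinschmidt's classification \cite{Kle}, computes all vertices of $rP$, and analyzes when this polytope is divisible by $r$. For the converse it appeals to a criterion of Batyrev and Nill \cite[Theorem~2.6]{BN08}. We are not aware of another proof in the literature.

The proof given here needs none of these three results. Instead of counting the facets that miss a suitable vertex, we add up their lattice distances from it. The sum is at most two. So either one facet misses the vertex, or two do and both are at distance one. In each case a few lines determine the facet normals.

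\subsection{Background and origin of the method}

Let us explain how this relates to earlier work.

\begin{itemize}
\item {\em Special facets:} The choice of the vertex is due to {\O}bro. It is dual to a {\em special facet} in the sense of \cite[Definition~3.1]{Obr}, and our estimate \eqref{key} is his inequality from \cite[Section~3.1]{Obr}, written for a polytope divisible by $r$. He used special facets for his classification algorithm and to simplify Casagrande's proof of the bound $3d$ on the number of vertices; see the account in \cite{HN}, where the method is extended to non-simplicial polytopes. Lorenz and Nill also combine special facets with the index, in their algorithm \cite[Section~5]{LN} but not in their proof. What we add is the observation that for large index the same choice determines the whole polytope.

\smallskip

\item {\em Bounds on the number of facets:} The inequality $m(r-1)\le d$, where $d+m$ is the number of facets, is a toric case of Mukai's conjecture. It was proved by Bonavero, Casagrande, Debarre and Druel \cite{BCDD} for $r\ge\frac{d+3}{3}$, and by Casagrande \cite{Cas} for all $r$. It reappears as a consequence of \eqref{key}.

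\smallskip

\item {\em Polytopes that need not be smooth:} Knupfer and Nill \cite{KN} recently showed that every Gorenstein polytope of index $r>\frac{d+2}{2}$ is a free join of Gorenstein polytopes. The only smooth polytopes in that range are the unimodular simplices.
\end{itemize}

\section{Introduction from the viewpoint of algebraic geometry}

Lorenz and Nill draw two geometric consequences from the classification. We recall them here, since they too become independent of \cite{Cas} and of the classification in \cite{Kle}. Throughout, a {\em partition} of $N$ is a multiset of positive integers with sum $N$.

\subsection{Toric Fano manifolds}

The {\em index} $i_X$ of a Fano manifold $X$ is the largest integer dividing $-K_X$ in the Picard group. Wi\'sniewski \cite{Wis} studied Fano $d$-folds with $i_X\ge\frac{d+1}{2}$. For toric manifolds one has the following list \cite[Proposition~2.1]{LN}.

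\begin{cor}
\label{fano}
The toric Fano manifolds of dimension $d$ with $i_X>\frac{d+3}{3}$ are $\P^d$, the product $\P^{d/2}\times\P^{d/2}$ for even $d$, and the bundles
\[\P_{\P^{d+1-r}}\bigl(O(a_1)\oplus\cdots\oplus O(a_t)\oplus O^{r-t}\bigr),\]
where $\frac{d+3}{3}<r\le\frac{d+1}{2}$ and $a_1,\ldots,a_t$ is a partition of $d+2-2r$. Such a bundle has index~$r$.
\end{cor}

\subsection{Calabi-Yau complete intersections}

Batyrev and Borisov associate a generic Calabi-Yau complete intersection to a Minkowski decomposition $\Delta_1+\cdots+\Delta_r$ of a reflexive polytope. Its stringy Hodge numbers are encoded by the {\em stringy $E$-polynomial} $\Est$ of the Cayley polytope $\Delta_1*\cdots*\Delta_r$ (Definition~\ref{cayley}). This polynomial is defined for every Gorenstein polytope, as is the {\em Calabi-Yau dimension} $n:=d+1-2r$; see \cite{BB96,BN08}. The next statement is \cite[Theorem~2.3]{LN}.

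\begin{cor}
\label{hodge}
Let $P$ be a smooth Gorenstein polytope with $n\ge0$ and $d>3n+3$. There is a partition $a_1,\ldots,a_t$ of $n+1$ with the following properties.
\begin{enumerate}
\item $\Est(P)$ is the $E$-polynomial of a generic complete intersection $Y\subset\P^{n+t}$ of degrees $a_1+1,\ldots,a_t+1$. Here $n+t\le2n+1$.
\item $\Est(P)=\Est(P')$ for a smooth Gorenstein polytope $P'$ that has Calabi-Yau dimension $n$ and dimension $n+2t-1\le3n+1$.
\item If $P\cong\Delta_1*\cdots*\Delta_r$ for a Minkowski decomposition of a reflexive polytope, then the associated generic complete intersection is isomorphic to such a $Y$.
\end{enumerate}
\end{cor}

\medskip

The rest of this note has two parts. Section~\ref{sec-proof} states and proves the classification, and is self-contained. Section~\ref{sec-appl} derives the two corollaries.

\section{Classifying smooth Gorenstein polytopes of large index}
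\label{sec-proof}

\subsection{Cayley polytopes of simplices}

We write $e_1,e_2,\ldots$ for the standard basis vectors, $\onev$ for the all-one vector, and $S_d:=\conv(0,e_1,\ldots,e_d)$ for the unimodular simplex.

\begin{definition}
\label{cayley}
The {\em Cayley polytope} with {\em factors} $P_1,\ldots,P_r\subset\R^s$ is
\[P_1*\cdots*P_r:=\conv(e_1\times P_1,\ldots,e_r\times P_r)\subset\R^r\times\R^s.\]
\end{definition}

Its vertices are those of the faces $e_i\times P_i$, and its fiber over a point $x\in\conv(e_1,\ldots,e_r)$ is $x_1P_1+\cdots+x_rP_r$. For positive integers $c_1,\ldots,c_r$ this gives
\begin{equation}
\label{ineq}
c_1S_s*\cdots*c_rS_s=\Bigl\{(x,y)\in\R^r_{\ge0}\times\R^s_{\ge0}\;:\;\sum_{i=1}^r x_i=1,\ \ \sum_{j=1}^s y_j\le\sum_{i=1}^r c_ix_i\Bigr\}.
\end{equation}

We can now state the classification \cite[Theorem~3.2]{LN}.

\begin{theorem}[Lorenz, Nill]
\label{main}
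Up to isomorphism, the smooth Gorenstein polytopes of dimension $d$ and index $r>\frac{d+3}{3}$ are exactly the following:
\begin{enumerate}
\item $S_d$, with $r=d+1$;
\item $2S_d$ for odd $d\ge5$, with $r=\frac{d+1}{2}$;
\item $S_{d/2}\times S_{d/2}$ for even $d\ge2$, with $r=\frac{d+2}{2}$;
\item the Cayley polytopes with $r$ factors
\[(a_1+1)S_s*\cdots*(a_t+1)S_s*S_s*\cdots*S_s,\qquad s=d+1-r,\]
where $\frac{d+3}{3}<r\le\frac{d+1}{2}$ and $a_1,\ldots,a_t$ is a partition of $d+2-2r$.
\end{enumerate}
In {\rm(4)}, the isomorphism class of the polytope determines the partition.
\end{theorem}

Every partition is admissible in (4), because $t\le d+2-2r<r$. In the arXiv version of \cite{LN}, case (3) and its toric counterpart are stated for $d\ge4$. The unit square has index $2>\frac53$ and has to be included; it also comes out of the proof given there.

\subsection{Bounding the distances to the facets}
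\label{sec-bound}

Let $P$ be a smooth Gorenstein polytope of dimension $d$ and index $r$. Consider the affine function $h:=\sum_F\ell_F$, where $F$ runs over all facets, and choose a vertex at which $h$ attains its minimum on $P$. By smoothness we may assume that this vertex is the origin and that its primitive edge directions are $e_1,\ldots,e_d$. Then $e_1,\ldots,e_d\in P$, and
\[P=\{z\in\R^d_{\ge0}\;:\;\pro{u_j}{z}\le b_j\ \text{ for }j=1,\ldots,m\},\]
where the functions $b_j-\pro{u_j}{z}$ are the lattice distances from the $m$ facets that miss the origin. Thus $u_j\in\Z^d$ and $b_j\in\Z_{\ge1}$.

\begin{lemma}
\label{basic}
In these coordinates the following statements hold.
\begin{enumerate}
\item[(a)] For every nonzero $z\in\R^d_{\ge0}$ there is some $j$ with $\pro{u_j}{z}>0$.
\item[(b)] Every entry of $u_1+\cdots+u_m$ is at most $1$.
\item[(c)] The entries of $u_j$ add up to $rb_j-1$.
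\end{enumerate}
In particular,
\begin{equation}
\label{key}
(r-1)(b_1+\cdots+b_m)\;\le\;\sum_{j=1}^m(rb_j-1)\;\le\;d.
\end{equation}
\end{lemma}

\begin{proof}
(a) Otherwise $P$ would contain the ray through $z$.

(b) By the choice of the vertex, $0\le h(e_i)-h(0)=1-\pro{u_1+\cdots+u_m}{e_i}$.

(c) The lattice distances from the facets of $rP$ are the coordinates $z_i$ and the functions $rb_j-\pro{u_j}{z}$. They all equal $1$ at some point, and this point can only be $\onev$.

In \eqref{key}, the first inequality holds since $b_j\ge1$, and the second follows from (b) and~(c).
\end{proof}

\begin{remark}
In geometric terms, $m$ is the Picard number of the toric manifold of $P$. So \eqref{key} is Mukai's inequality $m(r-1)\le d$ with $m$ replaced by $b_1+\cdots+b_m$. Keeping the numbers $b_j$, and using (b) entry by entry, is what lets us avoid Kleinschmidt's classification.
\end{remark}

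\subsection{Proof of Theorem~\ref{main}}

We keep the notation of Section~\ref{sec-bound}. For large index, \eqref{key} will leave only the two cases of the following proposition.

\begin{proposition}
\label{shape}
\leavevmode
\begin{enumerate}
\item[(i)] If $m=1$, then $P=b_1S_d$ and $rb_1=d+1$.
\item[(ii)] If $m=2$ and $b_1=b_2=1$, then $P\cong(a_1+1)S_s*\cdots*(a_{r-1}+1)S_s*S_s$, where $s=d+1-r$ and the $a_i$ are nonnegative integers with sum $d+2-2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The entries of $u_1$ are positive by (a) and at most $1$ by (b). Hence $u_1=\onev$, and (c) reads $d=rb_1-1$.

(ii) Write $u_1=(p_1,\ldots,p_d)$ and $u_2=(q_1,\ldots,q_d)$. Since $e_i\in P$, we have $p_i,q_i\le1$. At least one of $p_i,q_i$ is positive by (a), and at most one is by (b). So for each $i$,
\[\text{one of $p_i,q_i$ equals $1$, and the other is at most $0$.}\]
If $p_i<0$ and $q_k<0$ for some $i$ and $k$, then $q_i=p_k=1$, and $z=e_i+e_k$ violates (a). After exchanging $u_1$ and $u_2$ if necessary, all entries of $u_1$ are therefore $0$ or $1$. By (c), exactly $r-1$ of them are $1$. Reordering the coordinates, we get
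\[u_1=(\underbrace{1,\ldots,1}_{r-1},\underbrace{0,\ldots,0}_{s}),\qquad u_2=(-a_1,\ldots,-a_{r-1},\underbrace{1,\ldots,1}_{s})\]
with integers $a_i\ge0$. Applying (c) to $u_2$ gives $\sum a_i=s-(r-1)=d+2-2r$. We have found that
\[P=\Bigl\{(x,y)\in\R^{r-1}_{\ge0}\times\R^s_{\ge0}\;:\;\sum x_i\le1,\ \ \sum y_j\le1+\sum a_ix_i\Bigr\}.\]
With the additional coordinate $x_r:=1-x_1-\cdots-x_{r-1}$, this is the polytope \eqref{ineq} for $(c_1,\ldots,c_r)=(a_1+1,\ldots,a_{r-1}+1,1)$.
\end{proof}

It remains to check that these polytopes do occur, and to tell them apart. The {\em lattice distance} of two lattice points is the greatest common divisor of the entries of their difference.

\begin{lemma}
\label{converse}
Let $s,c_1,\ldots,c_r$ be positive integers with $c_1+\cdots+c_r=s+1$. Then $C:=c_1S_s*\cdots*c_rS_s$ is a smooth Gorenstein polytope of dimension $r+s-1$ and index $r$. For each $c\ge2$, the isomorphism class of $C$ determines how many $c_i$ are equal to $c$.
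\end{lemma}

\begin{proof}
Put $y_0:=\sum_{i=1}^r c_ix_i-\sum_{j=1}^sy_j$. By \eqref{ineq}, $C$ is the part of the hyperplane $\sum x_i=1$ on which the linear forms $x_1,\ldots,x_r,y_0,\ldots,y_s$ are nonnegative. At a vertex of $C$, exactly one $x_k$ and exactly one $y_l$ are nonzero. The other $r+s-1$ forms are lattice coordinates on the hyperplane, because the relations $\sum x_i=1$ and $\sum_{j=0}^sy_j=\sum c_ix_i$ can be solved over $\Z$, first for $x_k$ and then for $y_l$. Near the vertex, $C$ is the nonnegative orthant in these coordinates. So $C$ is smooth of dimension $r+s-1$.

The same forms cut $rC$ out of the hyperplane $\sum x_i=r$. They all take the value $1$ at the lattice point $\onev\in\Z^{r+s}$ of this hyperplane. So $rC$ is reflexive.

Two vertices of the $i$th factor have lattice distance $c_i$, and vertices of different factors have lattice distance $1$. For $c\ge2$, the number of pairs of vertices at distance $c$ is therefore $\binom{s+1}{2}\cdot|\{i:c_i=c\}|$. This proves the last claim, as the dimension and the index determine~$s$.
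\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis $r>\frac{d+3}{3}$ means $d<3(r-1)$. Hence \eqref{key} gives $b_1+\cdots+b_m\le2$. Since $m\ge1$ by (a), Proposition~\ref{shape} applies. In its first case we obtain (1) for $b_1=1$. For $b_1=2$ we obtain (2), because $d=2r-1<3(r-1)$ forces $r\ge3$. In its second case we obtain (3) if all $a_i$ vanish, because then $s=r-1=\frac d2$. Otherwise $d+2-2r\ge1$, and the nonzero $a_i$ form a partition as in (4).

Conversely, the simplices in (1) and (2) are smooth, and their $r$th dilate $(d+1)S_d$ is reflexive with interior point $\onev$. The product in (3) is the Cayley polytope of $\frac d2+1$ copies of $S_{d/2}$. So Lemma~\ref{converse} covers (3) and (4), including the uniqueness of the partition. In all four cases the stated value of $r$ exceeds $\frac{d+3}{3}$.
\end{proof}

\begin{remark}
The same argument settles the boundary case $d=3(r-1)$. Either Proposition~\ref{shape} applies, or $b_1+\cdots+b_m=3$. In the latter case equality holds throughout \eqref{key}, so $m=3$, all $b_j$ equal $1$, and $u_1+u_2+u_3=\onev$. Fix $i$. The three integers $\pro{u_j}{e_i}$ are at most $1$ and add up to $1$. Only one of them equals $1$, since otherwise $e_i$ would lie on $d+1$ facets of the simple polytope $P$. Hence the other two vanish, and (c) yields $P\cong S_{r-1}\times S_{r-1}\times S_{r-1}$. This agrees with the equality case of \cite[Theorem~1(ii)]{Cas}.
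\end{remark}

\section{Consequences for Fano manifolds and Calabi-Yau varieties}
\label{sec-appl}

The deductions in this section follow \cite[Section~4]{LN}. They are included for completeness.

\subsection{Toric Fano manifolds}

We use the standard dictionary \cite[Sections~7.3 and~8.3]{CLS}. The toric Fano manifolds $X$ with $-K_X$ divisible by $r$ are the toric varieties of the smooth Gorenstein polytopes $P$ of index $r$. Moreover, $i_X$ is the largest $k$ such that $rP$ is isomorphic to the $k$th dilate of a lattice polytope. Dilates of $S_d$ define $\P^d$, and the polytope \eqref{ineq} defines $\P_{\P^s}(O(c_1-1)\oplus\cdots\oplus O(c_r-1))$.

\begin{proof}[Proof of Corollary~\ref{fano}]
The dictionary turns the list in Theorem~\ref{main} into the stated one. A polytope in case (4) has two vertices at lattice distance $1$. Hence $i_X$ divides $r$, and so $i_X=r$.
\end{proof}

\subsection{Calabi-Yau complete intersections}

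We need two known values of $\Est$. First, if $c_1+\cdots+c_r=s+1$ and $r\le s$, then $\Est(c_1S_s*\cdots*c_rS_s)$ is the $E$-polynomial of a generic complete intersection of degrees $c_1,\ldots,c_r$ in $\P^s$; see \cite{BB96} and \cite[Section~4]{BN08}. Second, $\Est(2S_d)=2$ for odd $d$ \cite[Example~4.12]{BN08}.

\begin{proof}[Proof of Corollary~\ref{hodge}]
The assumptions say $\frac{d+3}{3}<r\le\frac{d+1}{2}$, so $P$ is in case (2) or (4) of Theorem~\ref{main}.

If $P=2S_d$, then $n=0$. We take $t=a_1=1$ and $P'=2S_1$, so that $Y$ consists of two points. The last claim is vacuous: no two vertices of $2S_d$ have lattice distance $1$, so it is not a Cayley polytope with $r\ge2$ factors.

In case (4), the numbers $a_1,\ldots,a_t$ form a partition of $n+1$, so $t\le n+1$. Also $s=n+r$. Among the $r$ equations of the complete intersection in $\P^s$ there are $r-t$ linear ones. They cut out a $\P^{n+t}$, in which the other equations define $Y$. This proves the first claim. The second follows from Lemma~\ref{converse} with $P':=(a_1+1)S_{n+t}*\cdots*(a_t+1)S_{n+t}$.

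Finally, an isomorphism $P\cong\Delta_1*\cdots*\Delta_r$ yields an affine map $\phi$ from $P$ onto $\conv(e_1,\ldots,e_r)$ whose fibers over the vertices correspond to the $\Delta_i$. The vertices of the factor $(a_1+1)S_s$ have mutual lattice distance at least $2$, so they lie in one such fiber. Thus $\phi$ does not depend on the coordinates $y$ in \eqref{ineq}, and it is constant on each of the $r$ factors of $P$. Being surjective, it matches these factors with the $\Delta_i$. The two Minkowski decompositions therefore agree up to order, lattice translations of the summands, and one automorphism of $\Z^s$. So they define the same family of complete intersections.
\end{proof}

\end{document}
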